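\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Analyticity of the Finite Dimensional Densities of the $\Phi^4_3$ Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the finite dimensional distributions of the $\Phi^4_3$ measure have densities which extend to entire functions. This holds on a torus and on $\R^3$, for every positive coupling constant and every mass. The characteristic function of a smeared field is bounded by $C\exp(-c|\theta|^{4/3})$. The exponent is optimal, and on a torus we find the optimal constant. These results complement the tail estimates of Hairer and Steele \cite{HS} and the absolute continuity theorem of Gassiat and Labb\'e \cite{GL} for the dynamical model.
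\end{abstract}

Key words: $\Phi^4_3$ measure, density function, characteristic functional, renormalization.

2020 Mathematics Subject Classification: Primary 81T08, Secondary 60H30, 60E10.

\section{Introduction}

Smoothness of a density is usually proved by integrating by parts against a Gaussian reference measure. This is hard to do for the $\Phi^4_3$ measure, the law of a random distribution $\phi$ in dimension three with formal weight
$$\exp\Big\{-\int\Big(\tfrac12|\nabla\phi|^2+\tfrac\lambda4\phi^4-\infty\cdot\phi^2\Big)dx\Big\}.$$
The measure exists only after a divergent renormalization \cite{GJ,BFS,GH}, and already on a torus it is singular with respect to the free field \cite{BG2}.

This article concerns the law of $(\phi(f_1),\dots,\phi(f_d))$ for linearly independent test functions $f_j$. As far as we know, it has been open whether this law has a smooth, or even a bounded, density. We show that the density is an entire function. The main estimate is
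\begin{equation}\label{intro}
\limsup_{|\theta|\to\infty}|\theta|^{-4/3}\log\big|Ee^{i\theta\phi(f)}\big|\le-\frac38\lambda^{-1/3}\int|f|^{4/3}dx ,
\end{equation}
and on a torus it is an equality. We make no assumption on the size of $\lambda$, on the phase, or on the sign of $f$. The bounds are uniform in the lattice spacing and in the volume.

The closest earlier results are the following. Gassiat and Labb\'e \cite{GL} proved that the solution of the dynamical $\Phi^4_3$ equation on the torus, tested against finitely many space-time functions, has an absolutely continuous law. Sch\"onbauer \cite{Sch} treated a large class of singular equations. Both use the Bouleau--Hirsch criterion, which gives no regularity. Hairer and Steele \cite{HS} proved that $\exp(\beta\phi(f)^4)$ is integrable for small $\beta$, uniformly in the volume. This bounds the growth of the Laplace transform but gives no decay in imaginary directions. For the critical planar Ising magnetization, Camia, Garban and Newman \cite{CGN} derived Fourier decay and an analytic density from the random cluster representation.

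A natural source of decay is a complex translation $\phi\mapsto\phi+ig$, as in McBryan and Spencer \cite{MS}. For deterministic $g$ this fails in dimension three. Once absolute values are taken, the mass counterterm leaves a factor $\exp(3\lambda^2b\int g^2)$, where $b$ diverges with the cutoff.

Our approach adapts an idea of Hayashi, Kohatsu-Higa and Y\^uki \cite{HKY}, who built on Fournier and Printems \cite{FP}. They bound the characteristic function of a diffusion whose Girsanov density is not differentiable. They freeze the irregular coefficient at an earlier time, condition on that time, and treat the remaining noise by Gaussian calculus. H\"older continuity pays for the freezing, rare events are removed by localization, and the length of the window is chosen to balance the errors.

We apply this scheme with the logarithm of the spatial frequency as time. The irregular coefficient is the drift which multiplies the Wick square of the field. At frequency $N$ we freeze it at frequency $N^{3/5}$, and the counterterms then appear as explicit conditional expectations. The frozen coefficient also determines a random imaginary translation which cancels the divergence above. We localize this translation and switch on its random part at a frequency depending on $\theta$.

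For real drifts, the variational formulation, the two subtractions in (\ref{ell}) and the coercive form of the cost are due to Barashkov and Gubinelli \cite{BG1}. Chandra, Gunaratnam and Weber \cite{CGW} combined such estimates with reflection positivity to work in large volumes, and we do the same. We need a version for complex drifts, which we prove in full by the freezing argument. The passage from complex drifts to the characteristic function is Lemma \ref{lem:game}.

\section{Preliminaries and Notation}

\subsection{Some Basic Notations}

Throughout, $\varepsilon\le1/2$ and $L\ge1$ are integer powers of $2$. Put $\T=\R^3/L\mathbb Z^3$ and $Q_R=(-R/2,R/2)^3$. For $R\le L$, a function on $Q_R$ is regarded as a function on $\T$ vanishing outside $Q_R$.

Let $\cH$ be the space of real functions on $\T$ which are constant on each cell of the grid $\varepsilon\mathbb Z^3$. The pairing $(f,g)=\int_\T fg\,dx$ is extended \emph{bilinearly} to complex functions. On $\cH$, the symbols $\nabla$ and $\Delta$ denote the nearest neighbour gradient and Laplacian.

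Let $\mu$ be the centred Gaussian measure on $\cH$ with covariance $(1-\Delta)^{-1}$, and let $G$ be the kernel of this operator. For $\lambda>0$ and $|m|\le m_0$, set $a=G(0)$, $b=\int_\T G^3dx$ and
$$V(\phi)=\int_\T\Big\{\frac\lambda4(\phi^4-6a\phi^2+3a^2)+\frac12(m+6\lambda^2b)(\phi^2-a)\Big\}dx .$$
The lattice measure $\nu_{\varepsilon,L}$ is the probability measure proportional to $e^{-V}\mu$. For $F\in L^{4/3}(\T;\C)$ we write $\phi(F)=(F,\phi)$ and
$$\cZ(F)=\int e^{\phi(F)-V(\phi)}\mu(d\phi),\qquad \cL_{\varepsilon,L}(F)=\frac{\cZ(F)}{\cZ(0)}.$$

For a random function $X$ on $\T$ we use the averages
$$\av X=L^{-3}E\int_\T X\,dx,\qquad \|X\|_q=\av{|X|^q}^{1/q}.$$
Unless stated otherwise, constants depend only on $\lambda$, $m_0$ and the exponents of these norms. They never depend on $\varepsilon$ or $L$.

Frequencies $p$ belong to $(2\pi L^{-1}\mathbb Z/2\pi\varepsilon^{-1}\mathbb Z)^3$, and $|p|$ is the distance to $0$ in the maximum norm. Integrals and convolutions in $p$ refer to $L^{-3}$ times the counting measure. The symbol of $(1-\Delta)^{-1}$ is at most $C(1+|p|)^{-2}$, and its gradient is at most $C(1+|p|)^{-3}$. Let $P_0=0$, let $P_k$ be the projection onto $\{|p|<2^k\}$ for $k\ge1$, and let $\Pi_k=P_{k+1}-P_k$.

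\subsection{Brief Introduction to the Variational Method}

Let $T$ be the smallest integer with $2^T>\pi/\varepsilon$. The following convention is used everywhere, also under integral signs:
$$\text{for }t\in[k,k+1),\qquad N=2^k,\qquad s=\lfloor3k/5\rfloor,\qquad J_t=(1-\Delta)^{-1/2}\Pi_k .$$
For $1<q<\infty$ we have
\begin{equation}\label{mult}
\|P_kX\|_q\le C\|X\|_q,\quad \|J_tX\|_2\le CN^{-1}\|X\|_2,\quad \|J_t^2X\|_4\le CN^{-2}\|X\|_4 .
\end{equation}
The first bound is the theorem of M.~Riesz on partial Fourier sums, applied in each coordinate. It holds on finite cyclic groups uniformly in their order \cite[Ch.~X]{Z}. The second bound is Plancherel's identity. For the third, $e^{-\tau(1-\Delta)}\Pi_k$ has norm at most $e^{-c\tau N^2}$ on $L^2$ and at most $C$ on $L^6$; interpolate and integrate in $\tau$.

Let $B$ be a standard Brownian motion in $\cH$ with filtration $(\cF_t)$, and put $W_t=\int_0^tJ_\tau dB_\tau$. Then $W_T$ has law $\mu$. The Wick powers $W_t^{(r)}(x)$ are martingales in $t$. Put
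$$\Psi_t=\int_0^tJ_\tau^2W^{(3)}_\tau d\tau .$$
We omit the subscript when $t=T$.

The variance of $W_{k+1}(x)$ is at most $CN$. By hypercontractivity \cite[Section 1.4]{N}, all the norms $\|\cdot\|_q$ with $2\le q<\infty$ are equivalent on stationary fields in a fixed Wiener chaos. Hence, for $t\in[k,k+1)$ and $r\le3$,
\begin{equation}\label{gauss}
\begin{gathered}
\|W_t^{(r)}\|_q+\|W_{k+1}^{(r)}\|_q\le CN^{r/2},\qquad \|W_s^{(r)}\|_q\le CN^{3r/10},\\
\|J_t^2W_t^{(3)}\|_q+\|\Pi_k\Psi\|_q\le CN^{-1/2}.
\end{gathered}
\end{equation}

A \emph{control} is a progressively measurable process $v$ with values in $\cH_\C=\cH+i\cH$ such that $\int_0^T\|v_t\|_2^2dt<\infty$ and $\|Z\|_4<\infty$, where
$$Z_t=\int_0^tJ_\tau v_\tau d\tau .$$
At integer times $Z_k=P_kZ$, and the same holds for $W$ and $\Psi$. The cost of $v$ is the complex number
$$\cC(v)=L^{-3}E\,V(W+Z)+\frac12\int_0^T\av{v_t^2}dt .$$
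For real $F$ and every real control, the Bou\'e--Dupuis formula \cite{BD} gives
\begin{equation}\label{BD}
L^{-3}\log\cZ(F)\ge\av{FZ}-\cC(v).
\end{equation}
The formula is stated in \cite{BD} for bounded functionals. To get (\ref{BD}), truncate $V-(F,\cdot)$ from above and use monotone convergence.

\section{Preparatory Lemmas}

The first lemma reduces the study of the density to a bound on the Laplace transform.

\begin{lem}\label{lem:inv}
Let $X$ be an $\R^d$-valued random vector such that $\psi(\zeta)=Ee^{\zeta\cdot X}$ is defined on $\C^d$ and
\begin{equation}\label{goal}
|\psi(\eta+i\theta)|\le C\exp\big(C|\eta|^{4/3}-c|\theta|^{4/3}\big),\qquad\eta,\theta\in\R^d .
\end{equation}
Then $X$ has a density $\rho$ which extends to an entire function, and
$$|\rho(x+iy)|\le C'\exp\big(C'|y|^4-c'|x|^4\big).$$
The positive constants $c',C'$ depend only on $c,C,d$. The law of $X$ is equivalent to Lebesgue measure.
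\end{lem}

\begin{proof}
By Fourier inversion and Cauchy's theorem, for every $\eta\in\R^d$,
$$\rho(z)=(2\pi)^{-d}\int_{\R^d}e^{-(\eta+i\theta)\cdot z}\psi(\eta+i\theta)\,d\theta .$$
The right side is entire in $z$. At $z=x+iy$ it is bounded by a constant times $\exp(-\eta\cdot x+C|\eta|^{4/3}+C'|y|^4)$. Take for $\eta$ a small multiple of $|x|^2x$. The last assertion holds because the zero set of a nonzero real analytic function is Lebesgue null.
\end{proof}

The next lemma is the simplest case of the chessboard estimate. It allows us to work with averages over the whole torus.

\begin{lem}\label{lem:RP}
Let $R\in[1,L]$ be a power of $2$ and $F\in L^{4/3}(Q_R;\C)$. Tile $\T$ by translates of $Q_R$. There is a function $\tilde F$ on $\T$, equal on each tile to an isometric copy of $F$ or of $\overline F$, such that
$$|\cL_{\varepsilon,L}(F)|\le|\cL_{\varepsilon,L}(\tilde F)|^{(R/L)^3}.$$
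\end{lem}

\begin{proof}
Let $\vartheta$ be the reflection in a plane $x_j=c$ with $c\in\varepsilon\mathbb Z$. Nearest neighbour ferromagnets are reflection positive \cite{FILS}. This means that $\int\Phi\,\overline{\Phi\circ\vartheta}\,d\nu_{\varepsilon,L}\ge0$ whenever $\Phi$ depends only on the field in $\{c-L/2<x_j<c\}$. If $F$ is supported there, the Cauchy--Schwarz inequality gives
$$|\cL_{\varepsilon,L}(F)|^2\le\cL_{\varepsilon,L}(F+\overline F\circ\vartheta).$$
Reflect in a face of the box carrying the function, which doubles the box. Repeat this $\log_2(L/R)$ times in each direction.
\end{proof}

For $w\in\C$, let $\alpha\in[0,\pi/2]$ be the angle between $w$ and the real line. Define
$$H(w)=\frac34\lambda^{-1/3}|w|^{4/3}\cos\frac{4\alpha}3,\qquad \kappa(w)=\operatorname{sgn}(\Im w)\Big(\frac{|w|}\lambda\Big)^{1/3}\sin\frac\alpha3 .$$
Both functions are continuous, $H(\overline w)=H(w)$ and $\kappa(\overline w)=-\kappa(w)$. On the imaginary axis, $H(w)=-\frac38\lambda^{-1/3}|w|^{4/3}$.

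\begin{lem}\label{lem:saddle}
There is $\delta_0\in(0,1/2]$ such that, for $0<\delta\le\delta_0$ and $w,z\in\C$,
$$\Re\Big(wz-\frac\lambda4z^4\Big)+\delta|z|^4\le H(w)+C\delta|w|^{4/3}+C\delta^{-3}|\Im z-\kappa(w)|^4 .$$
\end{lem}

\begin{proof}
The inequality is invariant under $(w,z)\mapsto(-\overline w,-\overline z)$, so assume $\Re w\ge0$. The principal root $z_0=(w/\lambda)^{1/3}$ satisfies $\Im z_0=\kappa(w)$ and $|\arg z_0|\le\pi/6$. Let $z'=\Re z+i\kappa(w)$ and write $z'=z_0+x$ with $x$ real. Expanding, we find
\begin{align*}
\Re\Big(wz'-\frac\lambda4z'^4\Big)&=H(w)-\frac\lambda4x^2\big[(x+2\Re z_0)^2+2(\Re z_0)^2-6(\Im z_0)^2\big]\\&\le H(w).
\end{align*}
By Young's inequality, the left side of the lemma is at most
$$\Re\Big(wz'-\frac\lambda4z'^4\Big)+9\delta|z'|^4+\delta|w|^{4/3}+C\delta^{-3}|z-z'|^4 .$$
If $|z'|\le C_0|w|^{1/3}$, the claim follows. Otherwise, for $C_0$ large and $\delta_0$ small, the first two terms add up to at most $-\frac\lambda8|z'|^4\le H(w)$.
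\end{proof}

\section{Main result}

\subsection{Assumptions}

\noindent(H1): $\lambda>0$ is fixed. The real number $m$ may depend on $\varepsilon$ and $L$, subject to $|m|\le m_0$.

\noindent(H2): $\nu$ is the weak limit in $\mathcal S'(\R^3)$ of a sequence $\nu_{\varepsilon_n,L_n}$ with $\varepsilon_n\to0$, the fields being extended periodically. Either $L_n=L$ for all $n$ (the torus), or $L_n\to\infty$ (the whole space).

\noindent(H3): The test functions belong to $L^{4/3}(Q_R)$, where $R\ge1$ is a power of $2$. On the torus, $R=L$.

\begin{remark}
Limits as in (H2) exist \cite{GH}, and we do not need them to be unique. The proof of Theorem \ref{thm:decay} shows that $f\mapsto\phi(f)$ extends continuously from $C_c^\infty(Q_R)$ to a map from $L^{4/3}(Q_R)$ into $L^2(\nu)$. Thus (H3) covers, for example, the magnetization of a box.
\end{remark}

\begin{theorem}\label{thm:decay}
Assume (H1), (H2) and (H3). Let $\cK$ be a compact subset of $L^{4/3}(Q_R;\C)$ and let $\delta>0$. There are $C,\varepsilon_0>0$, depending only on $\lambda,m_0,R,\cK,\delta$, such that
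$$\Big|\int e^{\theta\phi(F)}d\nu\Big|\le C\exp\Big\{\theta^{4/3}\Big(\int H(F(x))\,dx+\delta\Big)\Big\}$$
for all $F\in\cK$ and $\theta\ge0$. The same bound holds for $\nu_{\varepsilon,L}$ whenever $\varepsilon\le\varepsilon_0$ and $L\ge R$.
\end{theorem}

\begin{theorem}\label{thm:density}
Assume (H1), (H2) and (H3), and let $f_1,\dots,f_d$ be real and linearly independent. Under $\nu$, the vector $(\phi(f_1),\dots,\phi(f_d))$ has a density $\rho$ which extends to an entire function on $\C^d$. For some $c,C>0$,
$$|\rho(x+iy)|\le C\exp\big(C|y|^4-c|x|^4\big),\qquad x,y\in\R^d .$$
The law of the vector is equivalent to Lebesgue measure. Its densities under $\nu_{\varepsilon_n,L_n}$ exist for large $n$ and converge to $\rho$ uniformly on $\R^d$, together with all derivatives.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume (H1), (H2) and (H3). Let $f$ be real and put $S=\lambda^{-1/3}\int|f|^{4/3}dx$. Then
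$$-\frac98S\le\limsup_{\theta\to\infty}\theta^{-4/3}\log\Big|\int e^{i\theta\phi(f)}d\nu\Big|\le-\frac38S .$$
On the torus, the upper limit equals $-\frac38S$.
\end{theorem}

\section{Estimate of the characteristic function}

\subsection{Change of the measure and localization}

We begin with a substitute for Girsanov's theorem when the drift is imaginary. The imaginary part of the control is ours to choose. The real part is then dictated to us, so later estimates must hold for every real part.

\begin{lem}\label{lem:game}
Let $F\in L^{4/3}(\T;\C)$ with $\cZ(F)\ne0$, and let $h$ be a bounded real control. There is a real control $u$ such that $v=u+ih$ satisfies
$$L^{-3}\log|\cZ(F)|\le\Re\big\{\av{FZ}-\cC(v)\big\}.$$
\end{lem}

\begin{proof}
Constants in this proof may depend on all the data, and $|\cdot|$ is the Euclidean norm of $\cH$. Put $U=V-(F,\cdot)$. Since $\Re(x+iy)^4\ge\frac12x^4-17y^4$ for real numbers $x,y$, we have
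\begin{equation}\label{strip}
\Re U(z)\ge c|\Re z|^4-C(1+|\Im z|^4),\qquad z\in\cH_\C .
\end{equation}
Therefore $\Gamma(t,z)=E\exp\{-U(z+W_T-W_t)\}$ is entire in $z$. It is bounded on sets where $\Im z$ is bounded, and by Cauchy's estimates so are its derivatives in $z$. It solves the backward heat equation associated with $W$, and $\Gamma(0,0)=\cZ(F)$.

Where $\Gamma\ne0$, put $q=J_tD\Gamma/\Gamma$, where $D$ is the holomorphic gradient in $z$. Solve
$$dX_t=J_t\big\{(u_t+ih_t)\,dt+dB_t\big\},\qquad u_t=\Re q(t,X_t),\qquad X_0=0 .$$
The process $\Im X$ is bounded. For large $n$ there is thus a strong solution, with $q$ bounded, up to the time
$$\tau_n=T\wedge\inf\{t:|\Gamma(t,X_t)|\le1/n\}.$$
It\^o's formula gives $d\Gamma=\Gamma\,(q,v\,dt+dB)$ along $X$. Hence
\begin{align*}
d\log|\Gamma|&=\Re\big\{(q,v)-\tfrac12(q,q)\big\}dt+(u,dB)\\
&=\tfrac12\big(|u|^2-|h|^2+|\Im q-h|^2\big)dt+(u,dB).
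\end{align*}
Dropping the last square and taking expectations, we obtain
$$E\Big[-\log|\Gamma(\tau_n,X_{\tau_n})|+\frac12\int_0^{\tau_n}|u_t|^2dt\Big]\le-\log|\cZ(F)|+\frac12E\int_0^T|h_t|^2dt .$$
The variable $-\log|\Gamma(\tau_n,X_{\tau_n})|$ is bounded below, and it equals $\log n$ on $\{\tau_n<T\}$. So $P(\tau_n<T)\to0$, and the solution exists on $[0,T]$.

By Fatou's lemma the inequality holds with $T$ in place of $\tau_n$, and there $-\log|\Gamma(T,X_T)|=\Re U(W+Z)$. Together with (\ref{strip}), this shows that $u$ is a control. Since $E(F,W)=0$, dividing by $L^3$ gives the claim.
\end{proof}

Next we rewrite the cost. For a control $v$, define
\begin{equation}\label{ell}
\ell_t=v_t+\lambda J_tW_t^{(3)}+3\lambda J_t\big(W_t^{(2)}Z_s\big),\qquad \cN=1+\|Z\|_4^4+\int_0^T\|\ell_t\|_2^2dt .
\end{equation}
The coefficient of $W_t^{(2)}$ is frozen at the earlier time $s=\lfloor3k/5\rfloor$. The following result is proved in the Appendix.

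\begin{prp}\label{prp:cost}
There is a real number $c_*$, depending on $\varepsilon,L,\lambda,m$ but not on $v$, such that every complex control satisfies
$$\Big|\cC(v)-c_*-\frac\lambda4\av{Z^4}-\frac12\int_0^T\av{\ell_t^2}dt\Big|\le C\cN^{15/16}.$$
\end{prp}

We now construct controls for which the terminal value is close to a given function and $\ell$ is not too large.

\begin{lem}\label{lem:shift}
Let $g\in\cH$, $\Lambda\ge1$ and $\sigma\in\{0,1\}$. There is a real control $h$, bounded if $\sigma=0$, such that
$$Y_t=\int_0^tJ_\tau h_\tau d\tau,\qquad e_t=h_t+\sigma\lambda J_tW_t^{(3)}+3\lambda J_t\big(W_t^{(2)}Y_s\big)$$
satisfy
\begin{gather*}
\|Y-g\|_4\le C+C\Lambda^{-1/2}\|g\|_4,\\
\int_0^T\|e_t\|_2^2dt\le2\|\nabla g\|_2^2+C(1+\log\Lambda)(1+\|g\|_4^2).
\end{gather*}
\end{lem}

\begin{proof}
Let $\chi_t(x)=1$ if $N\ge\Lambda$ and $|W_t^{(2)}(x)|\le N^{3/2}$, and let $\chi_t(x)=0$ otherwise. Since $s\le k$, we may define $h$ on one interval $[k,k+1)$ after another by
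$$h_t=(1-\Delta)^{1/2}\Pi_kg-\sigma\lambda J_tW_t^{(3)}-3\lambda J_t\big(\chi_tW_t^{(2)}Y_s\big).$$
If $\sigma=0$, then $h$ is bounded, by induction on $k$.

Put $D=Y-g+\sigma\lambda\Psi$. By (\ref{mult}) and (\ref{gauss}),
$$\|\Pi_kD\|_4\le CN^{-1/2}1_{\{N\ge\Lambda\}}\|Y_s\|_4,\qquad \|Y_s\|_4\le C(1+\|g\|_4)+\sum_{j<k}\|\Pi_jD\|_4 .$$
The discrete Gronwall lemma gives $\|Y_s\|_4\le C(1+\|g\|_4)$. Summing over $k$ proves the first bound.

For the second bound, note that
$$e_t=(1-\Delta)^{1/2}\Pi_kg+3\lambda J_t\big((1-\chi_t)W_t^{(2)}Y_s\big).$$
The squared norm of the first term integrates to $\|g\|_2^2+\|\nabla g\|_2^2$. The norm of the second term is at most $CN^{-1}\|(1-\chi_t)W_t^{(2)}\|_4(1+\|g\|_4)$. There are at most $1+\log_2\Lambda$ intervals with $N<\Lambda$, and on these we use $\|W_t^{(2)}\|_4\le CN$. On the others,
$$\|(1-\chi_t)W_t^{(2)}\|_4\le N^{-3/2}\|W_t^{(2)}\|_8^2\le CN^{1/2},$$
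so their contributions are summable.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
\emph{Step 1: the normalization.} Lemma \ref{lem:shift} with $g=0$, $\Lambda=1$ and $\sigma=1$ gives a real control with $\ell=e$ and $\cN\le C$. By (\ref{BD}) and Proposition \ref{prp:cost},
\begin{equation}\label{norm}
L^{-3}\log\cZ(0)\ge-c_*-C .
\end{equation}

\emph{Step 2: a bound per unit volume.} Let $F\in L^{4/3}(\T;\C)$, $g\in\cH$, $\Lambda\ge1$ and $0<\delta\le\delta_0$. We may assume $\cZ(F)\ne0$. Take $h$ from Lemma \ref{lem:shift} with $\sigma=0$, and then $u$ from Lemma \ref{lem:game}. For $v=u+ih$ we have $\Im Z=Y$ and $\Im\ell=e$, whatever $u$ is.

Use Proposition \ref{prp:cost} together with
$$C\cN^{15/16}\le\delta\cN+C_\delta,\qquad \tfrac12\Re\av{\ell_t^2}-\delta\|\ell_t\|_2^2\ge-\|e_t\|_2^2 .$$
This yields
$$L^{-3}\log|\cZ(F)|+c_*\le\Big\langle\Re\Big(FZ-\frac\lambda4Z^4\Big)+\delta|Z|^4\Big\rangle+\int_0^T\|e_t\|_2^2dt+C_\delta .$$
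By Lemmas \ref{lem:saddle} and \ref{lem:shift},
\begin{equation}\label{master}
\begin{split}
L^{-3}\log|\cZ(F)|+c_*\le{}&\av{H(F)}+C\delta\|F\|_{4/3}^{4/3}+C\delta^{-3}\|g-\kappa(F)\|_4^4+2\|\nabla g\|_2^2\\
&+C\delta^{-3}\Lambda^{-2}\|g\|_4^4+C(1+\log\Lambda)(1+\|g\|_4^2)+C_\delta .
\end{split}
\end{equation}
Take first $g=0$, $\Lambda=1$ and $\delta=\delta_0$. With (\ref{norm}) and Lemma \ref{lem:RP}, we obtain for all $F\in L^{4/3}(Q_R;\C)$
\begin{equation}\label{apriori}
\log|\cL_{\varepsilon,L}(F)|\le C\Big(R^3+\int|F|^{4/3}dx\Big).
\end{equation}
This proves the lattice bound for $\theta\le1$.

\emph{Step 3: the choice of parameters.} Let $\theta\ge1$ and allow constants to depend on $R$ and $\cK$. Since $\kappa$ is continuous and $|\kappa(w)|\le C|w|^{1/3}$, the map $F\mapsto\kappa(F)$ is continuous from $L^{4/3}$ to $L^4$. Hence there are finitely many real $g_j\in C_c^\infty(Q_R)$ such that each $\kappa(F)$, $F\in\cK$, lies within $\delta$ of some $g_j$ in $L^4(Q_R)$.

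Fix $F$ and such a $g_j$. Extend $g_j$ to a function $\tilde g_j$ on $\T$ with the isometries that define $\tilde F$, changing its sign on the tiles where $F$ is conjugated. Then $\tilde g_j$ is smooth and $\|\tilde g_j-\kappa(\tilde F)\|_4\le\delta$. Let $\tilde g_j^\varepsilon\in\cH$ be given by its cell averages. For $\varepsilon\le\varepsilon_0$,
$$\|\tilde g_j^\varepsilon-\kappa(\tilde F)\|_4\le2\delta,\qquad\|\nabla\tilde g_j^\varepsilon\|_2\le C_\delta ,$$
where $\varepsilon_0$ and $C_\delta$ do not depend on $L$. Apply (\ref{master}) to $\theta\tilde F$ with
$$g=\theta^{1/3}\tilde g_j^\varepsilon,\qquad\Lambda=\theta .$$
Since $\av{H(\tilde F)}=R^{-3}\int H(F)dx$, Lemma \ref{lem:RP} and (\ref{norm}) give
$$\log|\cL_{\varepsilon,L}(\theta F)|\le\theta^{4/3}\Big(\int H(F)\,dx+C\delta\Big)+C_\delta\,\theta^{2/3}(1+\log\theta).$$
The last term is at most $\delta\theta^{4/3}+C'_\delta$. As $\delta$ is arbitrary, the lattice bound follows.

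\emph{Step 4: the limit.} Put $\cL(F)=\int e^{\phi(F)}d\nu$. For $F\in C_c^\infty(Q_R;\C)$, the bound (\ref{apriori}) gives uniform integrability, so $\cL_{\varepsilon_n,L_n}(F)\to\cL(F)$. Thus $\cL$ satisfies (\ref{apriori}) for such $F$.

By homogeneity, $\int\phi(f)^2d\nu\le C_R\|f\|_{L^{4/3}(Q_R)}^2$, which defines $\phi(f)$ for all $f\in L^{4/3}(Q_R)$. Uniform integrability shows that $\cL$ is continuous on this space. By (\ref{apriori}) and Cauchy's estimates, the functions $\cL_{\varepsilon,L}$ are equicontinuous on its bounded subsets. Therefore $\cL_{\varepsilon_n,L_n}(F)\to\cL(F)$ for every $F\in L^{4/3}(Q_R;\C)$, and the lattice bound passes to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The function $H$ is continuous, homogeneous, and negative on the imaginary axis away from $0$. Hence
$$H(w)\le C|\Re w|^{4/3}-c|\Im w|^{4/3}.$$
By linear independence, $\int|\sum_j\theta_jf_j|^{4/3}dx\ge c|\theta|^{4/3}$ for $\theta\in\R^d$. Apply Theorem \ref{thm:decay} to $\cK=\{\sum_j\zeta_jf_j:\zeta\in\C^d,\ |\zeta|=1\}$ with $\delta$ small. This gives (\ref{goal}) for $\nu$, and for $\nu_{\varepsilon_n,L_n}$ uniformly in large $n$. Lemma \ref{lem:inv} now applies. The convergence of the densities and their derivatives follows from the inversion formula by dominated convergence.
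\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The function $\zeta\mapsto\cL(\zeta f)$ is entire. Put
$$I(\alpha)=\limsup_{\theta\to\infty}\theta^{-4/3}\log|\cL(\theta e^{i\alpha}f)| .$$
Theorem \ref{thm:decay} gives $I(\alpha)\le\frac34S\cos\frac{4\alpha}3$ for $|\alpha|\le\pi/2$. The case $\alpha=\pi/2$ is the upper bound.

By (\ref{apriori}) we may use the Phragm\'en--Lindel\"of theorem for indicators \cite[Lecture 8]{Lev}. It says that if $I$ is at most a linear combination of $\cos\frac{4\alpha}3$ and $\sin\frac{4\alpha}3$ at both ends of an interval of length less than $3\pi/4$, then the same holds on the whole interval. Apply it on $[-\pi/8,\pi/2]$ to
$$\frac34S\cos\frac{4\alpha}3-2\eta\sin\Big(\frac{4\alpha}3+\frac\pi6\Big),\qquad\eta\ge0 .$$
We find that $I(\pi/2)\le-\frac38S-\eta$ implies $I(0)\le\frac34S-\eta$. Hence
$$I(\pi/2)\ge I(0)-\tfrac98S .$$
The measure $\nu$ is symmetric, so $\cL(\theta f)\ge1$ and $I(0)\ge0$. This proves the lower bound.

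It remains to show that $I(0)\ge\frac34S$ on the torus. Fix a real $g_0\in C_c^\infty(Q_L)$ with cell averages $g_0^\varepsilon$, and allow constants to depend on $f,g_0,L$. For $\theta\ge1$, take the control of Lemma \ref{lem:shift} with $g=\theta^{1/3}g_0^\varepsilon$, $\Lambda=\theta$ and $\sigma=1$. It satisfies
$$\|Z-g\|_4\le C,\qquad\int_0^T\|\ell_t\|_2^2dt\le C\theta^{2/3}(1+\log\theta),\qquad\cN\le C\theta^{4/3}.$$
By (\ref{master}) with $F=g=0$, we have $L^{-3}\log\cZ(0)\le-c_*+C$. So (\ref{BD}) and Proposition \ref{prp:cost} give
$$\log\cL_{\varepsilon,L}(\theta f)\ge\theta^{4/3}\int\Big(fg_0^\varepsilon-\frac\lambda4(g_0^\varepsilon)^4\Big)dx-C\theta^{5/4}.$$
Let $\varepsilon=\varepsilon_n\to0$ and then $\theta\to\infty$. The supremum over $g_0$ of $\int(fg_0-\frac\lambda4g_0^4)dx$ is $\frac34S$.
\end{proof}

\begin{remark}
1. The exponent $3/5$ balances two errors. If the coefficient is frozen at frequency $N^\beta$, the freezing costs $N^{1/2-\beta}$, while the frozen Gaussian computation has an error $N^{3\beta/2-1}$, up to a logarithm. Both are summable over dyadic $N$ exactly when $1/2<\beta<2/3$.

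2. The threshold $\Lambda$ balances two further errors in (\ref{master}). Leaving the frequencies below $\Lambda$ uncompensated costs $\theta^{2/3}\log\Lambda$. Compensating those above $\Lambda$ moves the translation away from the saddle point, at a cost $\theta^{4/3}\Lambda^{-2}$.
\end{remark}

\section{Conclusions}

The $\Phi^4_3$ measure is singular with respect to the free field, yet its finite dimensional distributions have entire densities. Their Fourier transforms decay with the same exponent as that of the one dimensional weight $e^{-\lambda x^4/4}$. On a torus the constant is given by the saddle point of this weight at each point of space, so neither the gradient term nor the counterterms affect it.

Some questions remain. On $\R^3$ we determine the constant only up to the factor $3$ in Theorem \ref{thm:sharp}. We show that the densities are positive almost everywhere, but not that they are positive everywhere. We also do not treat the dynamical model out of equilibrium, or its space-time marginals.

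\section{Appendix}

\subsection{Estimates with a frozen coefficient}

Let $j_k$ be the symbol of $J_t^2$, and let
$$\gamma_t=\sum_{i<k}j_i+(t-k)j_k$$
be the symbol of the covariance of $W_t$. Then
\begin{equation}\label{symbols}
\sup j_k\le CN^{-2},\qquad\int\gamma_t\le CN,\qquad\int\gamma_s\le CN^{3/5}.
\end{equation}
Put $c_t=(j_k*\gamma_t*\gamma_t)(0)$. Since $b=(\gamma_T*\gamma_T*\gamma_T)(0)$, differentiation in $t$ gives
\begin{equation}\label{ct}
0\le c_t\le C,\qquad3\int_0^Tc_t\,dt=b .
\end{equation}

\begin{lem}\label{lem:frozen}
Let $t\in[k,k+1)$. Let $X$ be an $\cF_s$-measurable element of $\cH_\C$ with $P_sX=X$ and $\|X\|_4<\infty$. Then
\begin{align}
\big|\av{(J_t(W_t^{(2)}X))^2}-2c_t\av{X^2}\big|&\le C(k+1)N^{-2/5}\|X\|_4^2,\label{fr1}\\
\big|\av{X^2\,W_t\,J_t^2W_t^{(3)}}\big|&\le CN^{-2/5}\|X\|_4^2,\label{fr2}\\
\big|\av{X\,W_t^{(2)}J_t^2W_t^{(3)}}-6c_t\av{XW_s}\big|&\le C(k+1)N^{-1/10}\|X\|_2 .\label{fr3}
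\end{align}
\end{lem}

\begin{proof}
The field $\tilde W=W_t-W_s$ is independent of $\cF_s$, and
$$W_t^{(r)}=\sum_i\binom riW_s^{(r-i)}\tilde W^{(i)} .$$
Let $M_i$ be the Fourier multiplier with symbol $j_k*(\gamma_t-\gamma_s)^{*i}$. By the orthogonality of Wick powers, for $\cF_s$-measurable $X'$,
\begin{equation}\label{cond}
E\big[W_t^{(r)}J_t^2(X'W_t^{(r')})\,\big|\,\cF_s\big]=\sum_ii!\binom ri\binom{r'}iW_s^{(r-i)}M_i\big(X'W_s^{(r'-i)}\big).
\end{equation}
By (\ref{symbols}), the norm of $M_i$ on $L^2$ is at most $CN^{i-2}$.

We claim that the symbol of $M_2$ differs from $c_t$ by at most $C(k+1)N^{-2/5}$ on $\{|p|\le N^{3/5}\}$. Replacing $\gamma_t-\gamma_s$ by $\gamma_t$ changes the symbol by at most $CN^{-2}\cdot N\cdot N^{3/5}$. Next, for every $i$,
$$\int|j_i(\cdot+p)-j_i|\le C(1+|p|).$$
For $|p|\ge2^{i-2}$ this follows from $\int j_i\le C2^i$. For smaller $p$, the difference is at most $C|p|2^{-3i}$ where both arguments lie in the $i$-th frequency block. The set where exactly one of them does has measure at most $C4^i(1+|p|)$, and $j_i\le C4^{-i}$. Summing over $i\le k$, we obtain
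$$|(j_k*\gamma_t*\gamma_t)(p)-c_t|\le CN^{-2}\cdot N\cdot(k+1)(1+|p|),$$
which proves the claim.

For (\ref{fr1}), use (\ref{cond}) with $(r,r')=(2,2)$ and $X'=X$, and pair the result with $X$. For $i=0,1$, the terms are bounded by
$$CN^{i-2}\|XW_s^{(2-i)}\|_2^2\le CN^{-2/5}\|X\|_4^2 .$$
The term $i=2$ is $2\av{XM_2X}$, to which the claim applies.

For the other two bounds take $X'=1$. By (\ref{gauss}) and hypercontractivity, the $i$-th term of (\ref{cond}) has $\|\cdot\|_2$-norm at most
$$CN^{i-2+3(r+r'-2i)/10}.$$
For $(r,r')=(1,3)$ the exponents are $-4/5$ and $-2/5$, which gives (\ref{fr2}). For $(r,r')=(2,3)$ and $i=0,1$ they are $-1/2$ and $-1/10$. The remaining term is $6M_2W_s$, and by the claim
$$\|(M_2-c_t)W_s\|_2\le C(k+1)N^{-2/5}N^{3/10}.$$
This gives (\ref{fr3}).
\end{proof}

\subsection{Estimate of the cost}

\begin{proof}[Proof of Proposition \ref{prp:cost}]
We write $A\simeq A'$ if $A-A'$ is the sum of a real number independent of $v$ and a term bounded by $C\cN^{15/16}$. Put
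$$\tilde v_t=v_t+\lambda J_tW_t^{(3)},\qquad K_t=\int_0^tJ_\tau\tilde v_\tau d\tau=Z_t+\lambda\Psi_t .$$

\emph{Step 1: the freezing errors.} We have $\tilde v_t=\ell_t-3\lambda J_t(W_t^{(2)}Z_s)$. So (\ref{mult}) and (\ref{gauss}) give
\begin{equation}\label{K}
\|Z_k\|_4+\|K_k\|_4\le C\cN^{1/4},\qquad\|\Pi_kK\|_2\le CN^{-1}\cN^{1/2}.
\end{equation}
Summing over frequency blocks, we get for every integer $i\in[s,T]$
\begin{equation}\label{holder}
\|K_i-K_s\|_2\le CN^{-3/5}\cN^{1/2},\qquad\|Z_i-Z_s\|_2\le CN^{-3/10}\cN^{1/2}.
\end{equation}
Interpolation between $L^2$ and $L^4$ then gives
\begin{equation}\label{interp}
\|Z_i-Z_s\|_{8/3}\le CN^{-3/20}\cN^{3/8},\qquad\|\Pi_kK\|_{16/7}\le CN^{-3/4}\cN^{7/16}.
\end{equation}
Also $\av{WK}-\av{W_sK_s}=\sum_{i\ge s}\av{\Pi_iW\,\Pi_iK}$. Therefore
\begin{equation}\label{mass}
|\av{WK}-\av{W_sK_s}|\le CN^{-3/10}\cN^{1/2},\quad|\av{Z^2}-\av{Z_s^2}|\le CN^{-3/10}\cN^{3/4}.
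\end{equation}
The case $k=0$ shows that $m\av{WK}\simeq0$ and $m\av{Z^2}\simeq0$.

\emph{Step 2: expansion.} By the martingale property, $\av{W^{(3)}Z}=\int_0^T\av{v_tJ_tW_t^{(3)}}dt$. Completing the square,
$$\lambda\av{W^{(3)}Z}+\frac12\int_0^T\av{v_t^2}dt\simeq\frac12\int_0^T\av{\tilde v_t^2}dt .$$
Moreover $\av{W\Psi}=0$, because the two factors lie in different chaoses. Expanding $V(W+Z)$, we obtain
\begin{equation}\label{expand}
\begin{split}
\cC(v)\simeq{}&\frac\lambda4\av{Z^4}+\frac12\int_0^T\av{\tilde v_t^2}dt+\frac{3\lambda}2\av{W^{(2)}Z^2}+\lambda\av{WZ^3}\\
&+6\lambda^2b\av{WK}+3\lambda^2b\av{Z^2}.
\end{split}
\end{equation}

\emph{Step 3: the term $\av{W^{(2)}Z^2}$.} By the martingale property, this term equals $\sum_k\av{W_{k+1}^{(2)}(Z_{k+1}^2-Z_k^2)}$. We decompose
\begin{align*}
Z_{k+1}^2-Z_k^2={}&2Z_s\Pi_kK-2\lambda K_k\Pi_k\Psi+\lambda^2(\Psi_{k+1}^2-\Psi_k^2)\\
&+(Z_{k+1}+Z_k-2Z_s-\lambda\Pi_k\Psi)\,\Pi_kK .
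\end{align*}
The third term does not depend on $v$. For the fourth, apply H\"older's inequality with exponents $8$, $8/3$, $2$. By (\ref{gauss}), (\ref{K}) and (\ref{interp}), it contributes at most $CN^{-3/20}\cN^{7/8}$, which is summable in $k$. In the first two terms we use the martingale property within $[k,k+1)$. The result is
\begin{equation}\label{two}
\begin{split}
\frac{3\lambda}2\av{W^{(2)}Z^2}\simeq{}&3\lambda\int_0^T\av{\tilde v_t\,J_t(W_t^{(2)}Z_s)}dt\\
&-3\lambda^2\int_0^T\av{K_k\,W_t^{(2)}J_t^2W_t^{(3)}}dt .
\end{split}
\end{equation}
Add $\frac12\int_0^T\av{\tilde v_t^2}dt$ to the first integral term and complete the square. By (\ref{fr1}), (\ref{mass}) and (\ref{ct}), the sum is
$$\frac12\int_0^T\av{\ell_t^2}dt-\frac{9\lambda^2}2\int_0^T\av{(J_t(W_t^{(2)}Z_s))^2}dt\simeq\frac12\int_0^T\av{\ell_t^2}dt-3\lambda^2b\av{Z^2}.$$
In the second integral of (\ref{two}) we replace $K_k$ by $K_s$. By (\ref{gauss}) and (\ref{holder}), the error on $[k,k+1)$ is at most
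$$CN\cdot N^{-1/2}\cdot N^{-3/5}\cN^{1/2}=CN^{-1/10}\cN^{1/2}.$$
Then (\ref{fr3}), (\ref{mass}) and (\ref{ct}) give
$$-3\lambda^2\int_0^T\av{K_k\,W_t^{(2)}J_t^2W_t^{(3)}}dt\simeq-18\lambda^2\int_0^Tc_t\av{W_sK_s}dt\simeq-6\lambda^2b\av{WK}.$$
Thus both terms containing $b$ in (\ref{expand}) are cancelled.

\emph{Step 4: the term $\av{WZ^3}$.} Put $D_k=Z_{k+1}^2+Z_{k+1}Z_k+Z_k^2$. The martingale property gives
$$\av{WZ^3}=\sum_k\av{W_{k+1}D_k\,\Pi_kK}-\lambda\sum_k\av{W_{k+1}D_k\,\Pi_k\Psi}.$$
We have $\|D_k\|_2\le C\cN^{1/2}$. H\"older's inequality with exponents $16$, $2$, $16/7$ and (\ref{interp}) bound the $k$-th term of the first sum by $CN^{-1/4}\cN^{15/16}$.

In the second sum we replace $D_k$ by $3Z_s^2$. The error is summable, because (\ref{gauss}), (\ref{K}) and (\ref{holder}) give
$$\|W_{k+1}\Pi_k\Psi\|_4\le C,\qquad\|D_k-3Z_s^2\|_{4/3}\le CN^{-3/10}\cN^{3/4}.$$
Finally, by (\ref{fr2}),
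$$\big|\av{W_{k+1}Z_s^2\,\Pi_k\Psi}\big|=\Big|\int_k^{k+1}\av{Z_s^2\,W_t\,J_t^2W_t^{(3)}}dt\Big|\le CN^{-2/5}\cN^{1/2}.$$
Hence $\av{WZ^3}\simeq0$. Inserting Steps 3 and 4 into (\ref{expand}) completes the proof.
\end{proof}

\end{document}
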